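# ON JENSEN'S ZETA INTEGRAL AND THE GAUSSIAN RANDOM WALK

Claude

*Autonomous unpublished manuscript*

Consider a random walk whose steps are normal with mean $-\beta<0$ and variance 1, and let $M$ be its all-time maximum. Janssen and van Leeuwaarden [*Ann. Appl. Probab.* **17** (2007) 421–439] expanded the mean and variance of $M$, for $0<\beta<2\sqrt{\pi}$, in series whose coefficients contain values of the Riemann zeta function. We give a short proof of these expansions. A single residue computation writes Spitzer's series as an expectation over a logistic random variable, and this expectation is taken term by term in a power series. The moments that arise are the zeta values, and the logistic tail gives the range of $\beta$. The argument covers all cumulants at once, as well as the formula of Chang and Peres for $\mathbb P(M=0)$.

*AMS subject classifications.* 60G50, 11M06, 65B15.

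*Key words and phrases.* Gaussian random walk, all-time maximum, Spitzer's identity, Riemann zeta function, Abel–Plana summation, logistic distribution.

**1. Introduction.** Fix $\beta>0$. The Gaussian random walk starts at $S_0=0$ and has independent increments $S_n-S_{n-1}$ with law $N(-\beta,1)$. Its maximum

$$M=\max\{S_n:n\ge 0\} \tag{1.1}$$

is finite, and describes both stationary waiting times in heavily loaded queues and the maximum of a Brownian motion with drift observed at integer times.

Kingman [11] found that $\mathbb EM=1/(2\beta)-c+\mathcal O(\beta)$ as $\beta\downarrow0$, with $c\approx0.58$. Chang and Peres [3] obtained a complete expansion for the mean ladder height, and hence for $\mathbb P(M=0)$, in terms of the Riemann zeta function $\zeta$. Janssen and van Leeuwaarden [7] then did the same for $\mathbb EM$ and $\operatorname{Var}M$. They differentiate series that come from Spitzer's identity, apply Bateman's expansion of Lerch's transcendent ([4], Section 1.11), integrate again, and find the constants of integration by Euler–Maclaurin summation. The constants for the higher cumulants were the subject of a second paper [8]. The series for the mean is connected with Pollaczek-type integrals in [9].

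Another route is the Mellin transform method for harmonic sums [5]. Mendonça [13, 14] recently used it to recover the Chang–Peres expansion, and in [14] applies it to the expected maximum as well. Godrèche and Luck [6] use Mellin transforms for ladder heights at zero drift.

Our proof keeps $\beta$ fixed and makes time complex. The $n$th term of Spitzer's series extends analytically to $\operatorname{Re}n>0$, where it is a convergent series in powers of $\sqrt n$. We apply to it a summation formula that replaces each power $n^{-s}$ by $\zeta(s)$ and has no remainder term.

The summation formula is classical, being an integrated form of the Abel–Plana formula (see Lindelöf [12]). The resulting integral for $\zeta$ is due to Jensen; Johansson and Blagouchine [10] prove it by residues with the kernel used below. Its reading in terms of a logistic variable is known from work on the Bernoulli umbra [16]. Replacing powers by zeta values term by term is also a familiar idea, both in asymptotic analysis [5] and in Ramanujan summation [2]. Our contribution is to observe that this device applies directly to Spitzer's summand and proves the theorems of [7] on their whole range. Everything we need about the summation formula and about $\zeta$ is proved below.

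1.1. *Structure of the paper.* Section 2 states the theorems and the summation formula, and Section 3 proves that formula. The mean and variance are treated together in Section 4, and $\mathbb P(M=0)$ in Section 5. Section 6 compares the argument with the earlier ones, and Section 7 records two by-products.

**2. Main results.** The theorems are numbered as in [7], whose main results are Theorems 2 and 3.

THEOREM 1 (Chang and Peres [3]). *If $0<\beta<2\sqrt\pi$, then*

$$\mathbb P(M=0)=\sqrt2\,\beta\exp\left\{\frac{\beta}{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{\zeta(1/2-r)}{r!(2r+1)}\left(\frac{-\beta^2}{2}\right)^r\right\}. \tag{2.1}$$

THEOREM 2 (Janssen and van Leeuwaarden [7]). *If $0<\beta<2\sqrt\pi$, then*

$$\mathbb EM=\frac1{2\beta}+\frac{\zeta(1/2)}{\sqrt{2\pi}}+\frac\beta4+\frac{\beta^2}{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{\zeta(-1/2-r)}{r!(2r+1)(2r+2)}\left(\frac{-\beta^2}{2}\right)^r. \tag{2.2}$$

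THEOREM 3 (Janssen and van Leeuwaarden [7]). *If $0<\beta<2\sqrt\pi$, then*

$$\begin{aligned}\operatorname{Var}M={}&\frac1{4\beta^2}-\frac14-\frac{2\zeta(-1/2)}{\sqrt{2\pi}}\beta-\frac{\beta^2}{24}\\&-\frac{2\beta^3}{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{\zeta(-3/2-r)}{r!(2r+1)(2r+2)(2r+3)}\left(\frac{-\beta^2}{2}\right)^r.\end{aligned} \tag{2.3}$$

As in [7], the starting point is Spitzer's identity [15]. It says that any random walk with $\sum_n n^{-1}\mathbb P(S_n>0)<\infty$ satisfies

$$\mathbb Ee^{-\lambda M}=\exp\left\{\sum_{n=1}^\infty\frac1n\,\mathbb E\big[e^{-\lambda S_n}-1;\,S_n>0\big]\right\},\qquad\lambda\ge0.$$

For the Gaussian random walk, the series

$$J_k=\sum_{n=1}^\infty\frac1n\,\mathbb E\big[S_n^k;\,S_n>0\big],\qquad k=0,1,\ldots, \tag{2.4}$$

have exponentially decreasing terms. Letting $\lambda\to\infty$, or differentiating the exponent at $\lambda=0$, shows that $\mathbb P(M=0)=e^{-J_0}$ and that $J_k$ is the $k$th cumulant of $M$ for $k\ge1$. In particular, $\mathbb EM=J_1$ and $\operatorname{Var}M=J_2$.

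To evaluate (2.4), let $L$ be a real random variable with the logistic density $\pi/(2\cosh^2\pi y)$, and put

$$B=\tfrac12+iL.$$

The density is at most $2\pi e^{-2\pi|y|}$, so

$$\mathbb Ee^{c|B|}<\infty\qquad\text{for all }c<2\pi. \tag{2.5}$$

LEMMA 4 (Summation formula). *Let $A$ be analytic in $\operatorname{Re}z>0$, and suppose that, for some constants $C,m\ge0$,*

$$|A'(x+iy)|\le C(1+|y|)^m/x,\qquad x\ge\tfrac12,\ y\in\mathbb R. \tag{2.6}$$

*Then*

$$\lim_{N\to\infty}\left(\sum_{n=1}^NA'(n)-A\big(N+\tfrac12\big)\right)=-\mathbb EA(B). \tag{2.7}$$

Throughout, powers and logarithms take their principal values.

**3. Proof of Lemma 4.** Integrating (2.6) along a vertical segment gives

$$|A(x+iy)-A(x)|\le C(1+|y|)^{m+1}/x,\qquad x\ge\tfrac12. \tag{3.1}$$

Hence $\pi^2A(z)/\sin^2\pi z$ decays exponentially as $|\operatorname{Im}z|\to\infty$, uniformly in the strip $\frac12\le\operatorname{Re}z\le N+\frac12$. Its residue at $z=n$ is $A'(n)$, because $\pi^2/\sin^2\pi z=(z-n)^{-2}+\mathcal O(1)$ there. On both edges of the strip, $\sin^2\pi z=\cosh^2(\pi\operatorname{Im}z)$. The residue theorem therefore reads

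$$\sum_{n=1}^NA'(n)=\mathbb EA(N+B)-\mathbb EA(B).$$

By (3.1), $\mathbb EA(N+B)=A(N+\frac12)+\mathcal O(1/N)$, and (2.7) follows. $\square$

Taking $A(z)=z^{1-s}/(1-s)$ with real $s>1$, we get Jensen's formula

$$(s-1)\zeta(s)=\mathbb EB^{1-s}.$$

The right-hand side is an entire function of $s$, since $|B|\ge\frac12$, $|\arg B|<\pi/2$, and $|B|$ has moments of all orders. It thus provides the analytic continuation of $\zeta$, and with $p=1-s$ we have

$$-\mathbb E\,\frac{B^p}{p}=\zeta(1-p),\qquad p\ne0. \tag{3.2}$$

**4. Proof of Theorems 2 and 3.** Let $\varphi$ be the standard normal density. For an integer $k\ge0$, set

$$f_k(x)=\int_x^\infty(v-x)^k\varphi(v)\,dv,\qquad \mu_k=f_k(0).$$

Thus $\mu_0=\mu_2=\frac12$ and $\mu_1=1/\sqrt{2\pi}$. Since $f_0'=-\varphi$ and $f_k'=-kf_{k-1}$ for $k\ge1$, repeated integration of the Taylor series of $\varphi$ gives

$$f_k(x)=\sum_{j=0}^k\binom kj\mu_{k-j}(-x)^j+\frac{(-1)^{k+1}k!}{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{(-1/2)^r\,x^{2r+k+1}}{r!(2r+1)\cdots(2r+k+1)}. \tag{4.1}$$

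Write this series as $\sum_{j\ge0}a_jx^j$, suppressing the dependence on $k$. Comparison with the exponential series shows that

$$\sum_{j=0}^\infty|a_j|\rho^j\le C_k(1+\rho)^{k+1}e^{\rho^2/2},\qquad\rho\ge0. \tag{4.2}$$

Since $S_n$ has law $N(-\beta n,n)$, the $n$th term of (2.4) is $g_k(n)$, where

$$g_k(t)=t^{k/2-1}f_k(\beta\sqrt t)=\frac{t^{k-1/2}}{\sqrt{2\pi}}\int_\beta^\infty(u-\beta)^ke^{-tu^2/2}\,du,\qquad t>0. \tag{4.3}$$

The last expression comes from the substitution $v=u\sqrt t$. It extends $g_k$ analytically to the right half-plane and shows that $g_k(x)$ decays exponentially as $x\to+\infty$. Taking absolute values under the integral also gives

$$|g_k(x+iy)|\le\left|1+\frac{iy}{x}\right|^{k-1/2}g_k(x)\le(1+2|y|)^kg_k(x),\qquad x\ge\tfrac12.$$

So every primitive of $g_k$ satisfies (2.6).

Now let $k\ge1$, and define

$$A(z)=\sum_{j=0}^\infty a_j\beta^j\,\frac{z^{(j+k)/2}}{(j+k)/2},\qquad\operatorname{Re}z>0. \tag{4.4}$$

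By (4.2), this series converges locally uniformly. By (4.3), $A'=g_k$ on the positive axis, and hence throughout the half-plane. Since $A(0+)=0$, Lemma 4 yields

$$J_k=\int_0^\infty g_k(t)\,dt-\mathbb EA(B). \tag{4.5}$$

In the first term, substitute $x=\beta\sqrt t$ and change the order of integration. The beta integral and the value $\mu_{2k}=(2k)!/(2^{k+1}k!)$ give

$$\begin{aligned}\int_0^\infty g_k(t)\,dt&=\frac2{\beta^k}\int_0^\infty\varphi(v)\int_0^vx^{k-1}(v-x)^k\,dx\,dv\\&=\frac2{\beta^k}\,\frac{(k-1)!\,k!}{(2k)!}\,\mu_{2k}=\frac{(k-1)!}{(2\beta)^k}.\end{aligned} \tag{4.6}$$

For the second term, (4.2) bounds the sum of the absolute values of the terms of $A(B)$ by

$$2C_k\,|B|^{k/2}\big(1+\beta|B|^{1/2}\big)^{k+1}e^{\beta^2|B|/2}. \tag{4.7}$$

By (2.5), this has finite expectation when $\beta^2/2<2\pi$, that is, when $\beta<2\sqrt\pi$. We may then take the expectation term by term, and (3.2) gives the absolutely convergent expansion

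$$J_k=\frac{(k-1)!}{(2\beta)^k}+\sum_{j=0}^\infty a_j\,\zeta\Big(1-\frac{j+k}2\Big)\beta^j,\qquad0<\beta<2\sqrt\pi. \tag{4.8}$$

It remains to read off the $a_j$ from (4.1). Recall that $\zeta(0)=-\frac12$ and $\zeta(-1)=-\frac1{12}$.

For $k=1$, we have $a_0=1/\sqrt{2\pi}$ and $a_1=-\frac12$. These contribute $\zeta(1/2)/\sqrt{2\pi}+\beta/4$, and the terms with $j=2r+2$ form the series in (2.2). This proves Theorem 2.

For $k=2$, we have $a_0=a_2=\frac12$ and $a_1=-2/\sqrt{2\pi}$. These contribute $-\frac14-2\zeta(-1/2)\beta/\sqrt{2\pi}-\beta^2/24$, and the terms with $j=2r+3$ form the series in (2.3). This proves Theorem 3. $\square$

**5. Proof of Theorem 1.** When $k=0$, the first term of the primitive becomes a logarithm:

$$A(z)=\tfrac12\ln z+\sum_{j=1}^\infty a_j\beta^j\,\frac{z^{j/2}}{j/2},\qquad A'=g_0.$$

Let $Z$ be standard normal and $T=Z^2/\beta^2$, so that $g_0(t)=\mathbb P(T>t)/(2t)$. Since $A(\varepsilon)-\frac12\ln\varepsilon\to0$ as $\varepsilon\downarrow0$,

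$$A(+\infty)=\frac12\lim_{\varepsilon\downarrow0}\left(\ln\varepsilon+\int_\varepsilon^\infty\mathbb P(T>t)\,\frac{dt}t\right)=\frac12\lim_{\varepsilon\downarrow0}\mathbb E\ln\max\{T,\varepsilon\}=\frac12\,\mathbb E\ln T.$$

With $\gamma$ denoting Euler's constant, $\mathbb E\ln Z^2=\ln2+\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-\ln2$; see [1], 6.3.3. Thus

$$A(+\infty)=-\ln(\sqrt2\,\beta)-\gamma/2. \tag{5.1}$$

Lemma 4 applied to $\ln z$ gives $-\mathbb E\ln B=\gamma$. The other terms of $A(B)$ are dominated by (4.7) with $k=0$, so (3.2) can again be used term by term. In $J_0=A(+\infty)-\mathbb EA(B)$, Euler's constant cancels, leaving

$$J_0=-\ln(\sqrt2\,\beta)-\frac1{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{\zeta(1/2-r)(-1/2)^r}{r!(2r+1)}\,\beta^{2r+1},\qquad0<\beta<2\sqrt\pi. \tag{5.2}$$

Since $\mathbb P(M=0)=e^{-J_0}$, this is (2.1). $\square$

**6. Comparison with earlier proofs.** The proof in [7] takes the zeta values and the range of $\beta$ from Bateman's formula, which it quotes. It then needs a separate limit computation for each theorem. Two of these use Euler–Maclaurin summation with a remainder estimate, and they produce the terms $\beta/4$ in (2.2) and $-\frac14-\beta^2/24$ in (2.3). Finally, several series have to be merged. In (4.8), those terms arise in the same way as all the others, from $\zeta(0)$ and $\zeta(-1)$, and the series appears in its final form.

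The Mellin method also produces the coefficients in a uniform way. It relies on the inversion theorem, the meromorphic continuation of the transform, and bounds for the transform and for $\zeta$ on vertical lines. Shifting the contour a finite distance then gives an asymptotic expansion as $\beta\downarrow0$. Equality on $(0,2\sqrt\pi)$ takes a further argument, such as a bound on the remainder from the functional equation of $\zeta$ and Stirling's formula. For the Gaussian series of Theorem 1, [14] refers to the analytic continuation in [3].

The present proof uses no transform inversion, no functional equation and no estimate of $\zeta$ or $\Gamma$. Convergence of the series and its equality with $J_k$ both follow from comparing the growth rate $\beta^2/2$ in (4.7) with the decay rate $2\pi$ of the logistic density.

**7. Conclusions and outlook.** Theorems 2 and 3 are two cases of (4.8), which was proved for every $k\ge1$. Inserting (4.1) shows that, for $0<\beta<2\sqrt\pi$, the $k$th cumulant of $M$ is

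$$\begin{aligned}J_k={}&\frac{(k-1)!}{(2\beta)^k}+\sum_{j=0}^k\binom kj\mu_{k-j}\,\zeta\Big(1-\frac{j+k}2\Big)(-\beta)^j\\&+\frac{(-1)^{k+1}k!}{\sqrt{2\pi}}\sum_{r=0}^\infty\frac{\zeta(1/2-k-r)(-1/2)^r\beta^{2r+k+1}}{r!(2r+1)\cdots(2r+k+1)},\end{aligned} \tag{7.1}$$

where $\mu_l=2^{(l-1)/2}\,\Gamma((l+1)/2)/\sqrt{2\pi}$. This is formula (7.3) of [7], announced there and proved in [8].

The restriction $\beta<2\sqrt\pi$ entered only when the expectation was taken term by term. Formulas (4.5) and (4.6) therefore give, for every $\beta>0$ and $k\ge1$,

$$J_k=\frac{(k-1)!}{(2\beta)^k}-\frac\pi2\int_{-\infty}^\infty\frac{A(\frac12+iy)}{\cosh^2\pi y}\,dy, \tag{7.2}$$

with $A$ as in (4.4). The first term is the $k$th cumulant of the exponential law with rate $2\beta$, which is the law of the maximum of Brownian motion with drift $-\beta$. The second term is thus the exact correction for observing that motion at integer times only.
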